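\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}\newcommand{\A}{\mathbb A}\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}\newcommand{\cU}{\mathcal U}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fk}{\mathfrak k}
\newcommand{\fsl}{\mathfrak{sl}}\newcommand{\fso}{\mathfrak{so}}\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\sV}{\mathsf V}
\DeclareMathOperator{\NP}{NP}\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\im}{im}\DeclareMathOperator{\Tr}{Tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
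\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Limiting Newton polygons of $p$-covers]
{Limiting Newton polygons of totally ramified $p$-covers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a function with doubly transitive monodromy group on a curve of any genus, other than a polynomial. We prove that the Newton polygon of the $L$-function of its exponential sums in characteristic $p$ is within $C/p$ of the Hodge polygon, where $C$ depends only on the degree of the $L$-function. On the projective line we show that the functions with prescribed poles whose Newton polygons converge form a Zariski open set. When one of the poles is simple, we describe this set exactly in terms of monodromy.
\end{abstract}
\maketitle

\section{Introduction}

This paper asks for which functions $f$ the Newton polygon of the cover $y^p-y=f$ approaches the Hodge polygon as $p$ grows. Our tools are the Cartier operator and differential Galois theory.

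Let $X$ be a smooth projective geometrically connected curve of genus $g$. Let $f$ be a function on $X$ of degree $n\ge2$, with geometric polar divisor $P=\sum_{j=1}^\ell d_jP_j$. Put
\[
S=\sum P_j,\qquad U=X\setminus S,\qquad D=\mathrm{lcm}(d_j),\qquad d=2g-2+\ell+n .
\]
We call $f$ a \emph{polynomial} if $g=0$ and $\ell=1$. The Hodge polygon $\HP$ is the convex function on $[0,d]$ which vanishes at $0$ and has slopes
\[
\overbrace{0,\dots,0}^{g+\ell-1};\quad \overbrace{1,\dots,1}^{g+\ell-1};\quad
\frac1{d_1},\dots,\frac{d_1-1}{d_1};\quad\dots;\quad\frac1{d_\ell},\dots,\frac{d_\ell-1}{d_\ell}.
\]
Suppose $X$ and $f$ are defined over $\F_q$, of characteristic $p\nmid D$. Then
\[
L(f;w)=\exp\Bigl(\sum_{k\ge1}\frac{w^k}{k}\sum_{x\in U(\F_{q^k})}\zeta_p^{\Tr_{\F_{q^k}/\F_p}f(x)}\Bigr)
\]
is a polynomial of degree $d$. Its $q$-adic Newton polygon is denoted by $\NP(f)$. The slopes of both polygons are symmetric under $\alpha\mapsto1-\alpha$. If $X$ and $f$ are defined over $\overline\Q$, we choose a place above each large $p$ and write $\NP_p(f)$ for the Newton polygon of the reduction.

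For $X=\PP^1$, let $\A$ be the space of functions with a given polar divisor, modulo additive constants. Li and Zhu \cite{LZ} proved that $\NP_p(f)\to\HP$ for all $f$ in some dense open subset of $\A$, extending Zhu's theorem on polynomials \cite{Z1,Z2}. Their open set is defined by certain coefficients of Dwork determinants. Recent results for generic functions are due to Moore and Zhu \cite{MZ} for two poles, and to Ren \cite{Ren}, who obtains the rate $O(1/p)$ for low slopes on tori. The limit can fail to exist for composite functions \cite{BFZ,OY}. In any genus, Kramer-Miller \cite{KM} proved $\NP(f)\ge\HP$ for odd $p$. Equality holds exactly when $X$ is ordinary and $p\equiv1\bmod D$ \cite{Z3,KMU}.

We replace genericity by a condition on the geometric monodromy group $\Gamma\subset S_n$ of $f\colon X\to\PP^1$. Call $f$ \emph{doubly transitive} if $\Gamma$ is. Equivalently, the curve $f(x)=f(y)$ has only one geometric component besides the diagonal. This holds, for instance, if the critical points of $f$ on $U$ are simple and have distinct values. Our main result is the following.

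\begin{theorem}\label{T:1}
For every $d$ there is a constant $C(d)$ with the following property. If $X$ and $f$ are defined over $\F_q$, and $f$ is doubly transitive and not a polynomial, then
\[
|\NP(f)-\HP|\le C(d)/p\quad\text{on }[0,d].
\]
In particular $\lim_{p\to\infty}\NP_p(f)=\HP$ for every such function over $\overline\Q$.
\end{theorem}

The curve is not assumed to be ordinary, and the constant is independent of $X$, $f$ and $q$.

On the projective line we can also treat functions that are not doubly transitive. A \emph{constituent} of $f$ is a nontrivial irreducible summand $\rho$ of the permutation module $\C^n$ of $\Gamma$. We view it as a local system on an open subset of the affine line. Call $\rho$ \emph{skew} if for some constant $c$ there is a nonzero flat bilinear pairing $B_z\colon\rho_z\times\rho_{c-z}\to\C$ with $B_{c-z}(v',v)=-B_z(v,v')$. Let $\sigma_\infty\in\Gamma$ be the local monodromy at $\infty$, which has cycle type $(d_1,\dots,d_\ell)$. Put
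\[
\delta_\rho=\prod(\zeta-\zeta^{-1}),
\]
where $\zeta=e^{2\pi i\alpha}$ runs, with multiplicity, over the eigenvalues of $\rho(\sigma_\infty)$ with $0<\alpha\le1/2$.

\begin{theorem}\label{T:2}
Let $X=\PP^1$ over $\overline\Q$.

\textup{(1)} There is a Zariski open subset $\cU_{\max}$ of $\A$, defined over the field generated by the poles, such that $\NP_p(f)=\HP+O_f(1/p)$ for $f\in\cU_{\max}(\overline\Q)$, while $\NP_p(f)$ has no limit for any other $f\in\A(\overline\Q)$.

\textup{(2)} If $f\in\cU_{\max}$, then every constituent $\rho$ of $f$ satisfies:
\begin{itemize}
\item[(a)] the characteristic polynomial of $\rho(\sigma_\infty)$ has rational coefficients;
\item[(b)] if $\rho$ is skew, then $\delta_\rho\in\Q$.
\end{itemize}

\textup{(3)} The converse of \textup{(2)} holds if $\sigma_\infty$ fixes a nonzero vector in every constituent. In particular it holds for all $f\in\A$ if some $d_j$ equals $1$.
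\end{theorem}

For many pole orders no condition on $f$ remains.

\begin{corollary}\label{C:1}
Let $\ell\ge2$. Assume one of the following:
\begin{itemize}
\item[(i)] $d_1>d_2+\dots+d_\ell$, and $d_1$ is prime to $d_2,\dots,d_\ell$ and to their sum;
\item[(ii)] $n$ is prime, and the pole orders are not $(1,e,\dots,e)$ for any $e\ge1$.
\end{itemize}
Then the conclusions of Theorem \ref{T:1} hold for every $X$ and every $f$ with these pole orders. In particular $\cU_{\max}=\A$.
\end{corollary}

\begin{proof}
In case (i) a power of $\sigma_\infty$ is a $d_1$-cycle. In a nontrivial block system its support would lie in one block or be a union of blocks. Both are impossible, since $d_1>n/2$ and $\gcd(d_1,n)=1$. So $\Gamma$ is primitive, and it is doubly transitive by Jordan's theorem \cite[13.1]{Wi}. In case (ii), $\sigma_\infty$ is not conjugate to an affine permutation of $\F_n$, and Burnside's theorem \cite[11.7]{Wi} applies.
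\end{proof}

\begin{remark}
(1) Let $Y$ be the curve $y^p-y=f$. The Newton polygon of $Z(Y;w)/Z(X;w)$ is $\NP(f)$ dilated by $p-1$. So the results above are also statements about zeta functions of $p$-covers.

(2) The order $1/p$ is best possible. Over $\F_p$ the vertices of $\NP(f)$ have ordinates in $\frac1{p-1}\Z$, and $\NP(f)\ne\HP$ when $p\not\equiv1\bmod D$.

(3) Primitivity of $\Gamma$ would not suffice in Theorem \ref{T:1}; see Remark \ref{R:prim}.
\end{remark}

Section 2 reduces the Newton polygon to the order of vanishing of minors of a Cartier matrix. Section 3 identifies these minors with determinants of exponential periods in characteristic zero. Section 4 shows that the filtration by pole order is compatible with the differential Galois group of the periods. Section 5 lists the possible groups and decides when the determinants vanish. Both theorems are proved at its end.

\section{The Cartier matrix and the Newton polygon}

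In this section $X$ and $f$ are defined over $\F_q$, the prime $p$ is large in terms of $d$, and implied constants depend only on $d$. Enlarging $\F_q$ does not change $\NP(f)$. So we assume that each $P_j$ is rational and has a formal parameter $z_j$ with $f=z_j^{-d_j}$. We expand differentials as
\[
\omega=\sum_u\omega[j,u]\,z_j^u\,\frac{dz_j}{z_j}.
\]

Let $\alpha_1\le\dots\le\alpha_d$ be the slopes of $\HP$. For $0\le\lambda<1$ put
\[
F_\lambda=H^0\bigl(X,\Omega(S+\lfloor\lambda P\rfloor)\bigr).
\]
This is Deligne's irregular Hodge filtration \cite{De}. By Riemann--Roch, $\dim F_\lambda$ is the number of $\alpha_i\le\lambda$. Let $F_{<1}$ be the union of these spaces and $m$ its dimension. As coordinates on $F_{<1}$ we take, in this order, $g$ linear forms independent on $H^0(X,\Omega)$, then $\ell-1$ residues, then the $\omega[j,-a]$ with $0<a<d_j$, by increasing $a/d_j$. Let $\omega_1,\dots,\omega_m$ be the dual basis. The first $g$ of these span $H^0(X,\Omega)$, and those with $\alpha_i\le\lambda$ span $F_\lambda$.

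Let $\cC$ be the Cartier operator. For $0\le u<p$ we have $\cC(f^u\omega_i)\in F_{(u+\alpha_i)/p}$. Hence there are $c_{ij}\in\F_q[s]$ with
\[
\sum_{u=0}^{p-1}\frac{s^u}{u!}\,\cC(f^u\omega_i)=\sum_jc_{ij}\,\omega_j,\qquad \ord_sc_{ij}\ge p\alpha_j-\alpha_i .
\]
For a slope $\lambda<1/2$ of $\HP$ and $k=\dim F_\lambda$, define
\[
\Delta_\lambda=\det(c_{ij})_{i,j\le k},\qquad v_\lambda=\ord_s\Delta_\lambda-(p-1)\HP(k)\in[0,\infty].
\]

Let $Y$ be the curve $y^p-y=f$ and $\tau$ its automorphism $y\mapsto y+1$. We identify $s$ with $\sum_{0<i<p}(1-\tau)^i/i$ in the group algebra $\F_q[\tau]=\F_q[s]/(s^p)$. It acts as $-\partial/\partial y$ on polynomials in $y$ of degree less than $p$. So every rational differential on $Y$ is uniquely $\sum_{i<p}(s^iy^{p-1})\eta_i$ with $\eta_i$ on $X$. We abbreviate this to $\sum s^i\eta_i$. The next lemma is a form of a standard computation; compare \cite{BC}.

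\begin{lemma}\label{L:diff}
We have $H^0(Y,\Omega)=H^0(X,\Omega)\oplus\bigoplus_{0<i<p}s^iF_{i/p}$. The Cartier operator of $Y$ commutes with $s$ and sends $\eta$ to $\sum_{u<p}s^u\cC(f^u\eta)/u!$.
\end{lemma}

\begin{proof}
The powers of $y$ below $y^p$ form an integral basis over $U$. Above $P_j$ the order of $y^{p-1-i}\eta$ is $p\ord_{P_j}\eta+p-1+id_j$. These orders are distinct modulo $p$ for distinct $i$, which gives the first assertion. For $Q\in\F_p[y]$ of degree less than $p$, Taylor's formula gives
\[
Q(y)=Q(y^p-f)=\sum_{u<p}(s^uQ)(y)^p\,f^u/u!.
\]
This gives the second.
\end{proof}

We use the transformation theorem of Li and Zhu \cite[Theorem 5.5]{LZ} in the following form. Let $q=p^a$, let $\mathbf M=(m_{ij})$ be a square matrix over $\overline\Q_p$, and let $\phi\in\mathrm{Gal}(\overline\Q_p/\Q_p)$. Suppose $\ord_pm_{ij}\ge h_i$ with $h_1\le h_2\le\cdots$. Let $C_k$ be the coefficient of $w^k$ in $\det(1-w\mathbf M^{\phi^{a-1}}\cdots\mathbf M^\phi\mathbf M)$. If one of the two numbers $\ord_qC_k$ and $\ord_p\det(m_{ij})_{i,j\le k}$ is less than $h_1+\dots+h_k+(h_{k+1}-h_k)/2$, then they are equal.

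\begin{proposition}\label{P:NP}
We have $\NP(f)\ge\HP-O(1/p)$. Let $\lambda$ and $k$ be as above, and let $\varepsilon=1/(4D)$.
\begin{itemize}
\item[(i)] If $v_\lambda\le\varepsilon p$, then $\NP(f)(k)\le\HP(k)+v_\lambda/(p-1)$.
\item[(ii)] If $v_\lambda>\varepsilon p$, then $\NP(f)(k)\ge\HP(k)+\varepsilon$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\mathbb D=H^1_{\rm cris}(Y/W(\F_q))$, with Verschiebung $\sV$. By Oda \cite{Oda}, $\sV\mathbb D/p\mathbb D=H^0(Y,\Omega)$, and $\sV$ acts there as the Cartier operator. The module $M=(\tau-1)\sV\mathbb D$ is free of rank $d$ over $\cO=W(\F_q)[\zeta_p]$, where $\zeta_p$ acts as $\tau$. The slopes of Frobenius on it are those of $L(f;w)$. By symmetry, so are the slopes of $\sV$. Let $\pi$ be a uniformizer of $\cO$ lifting $s\in\cO/p=\F_q[s]/(s^{p-1})$.

Reduction modulo $p\mathbb D$ maps $M$ onto $sH^0(Y,\Omega)$. If $x=px'$ lies in the kernel, then $(\tau-1)\sV x=p(\tau-1)\sV x'\in pM$. Thus $\sV$ maps the kernel into $\pi^{p-2}M$.

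By Lemma \ref{L:diff}, $sH^0(Y,\Omega)$ is the direct sum of cyclic modules of length $p-b_i$ generated by $s^{b_i}\omega_i$. Here $b_i=1$ for $i\le g$, and $b_i=1+\max(1,\lceil p\alpha_i\rceil)$ for $g<i\le m$. Put $b_i=p$ for $i>m$. Choose a basis $x_1,\dots,x_d$ of $M$ such that $x_i$ reduces to $s^{b_i}\omega_i$ for $i\le m$ and to $0$ for $i>m$. Write $\sV x_i=\sum m_{ij}x_j$. Since $\pi^{p-b_i}x_i$ lies in the kernel,
\[
\ord_pm_{ij}\ge h_i:=\frac{b_i-2}{p-1}=\alpha_i+O(1/p).
\]
This gives the lower bound for $\NP(f)$.

For $i,j\le k$ we have $m_{ij}s^{b_j}\equiv s^{b_i}c_{ij}\bmod s^p$. So the element $\pi^{2-b_i}m_{ij}$ of $\cO$ reduces to $s^{2-b_j}c_{ij}$ modulo $s^{p-2b_k}$. Since $\lambda<1/2$, we have $p-2b_k\ge4\varepsilon p-O(1)$. Taking determinants, $\ord_p\det(m_{ij})_{i,j\le k}$ equals $\HP(k)+v_\lambda/(p-1)$ in case (i), and is at least $\HP(k)+\varepsilon$ in case (ii). As $h_{k+1}-h_k\ge4\varepsilon-O(1/p)$, the transformation theorem gives the same statements for $\ord_qC_k$. This proves (i). For (ii), note also that a chord of $\HP$ between integers on opposite sides of $k$ passes at least $2\varepsilon$ above $(k,\HP(k))$.
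\end{proof}

Every interior vertex of $\HP$, or its mirror image, is the right end of a side of slope less than $1/2$. By symmetry and convexity we obtain:
\begin{equation}\label{E:suff}
\text{if }v_\lambda\le c\le\varepsilon p\text{ for all slopes }\lambda<\tfrac12,\text{ then }|\NP(f)-\HP|=O\Bigl(\frac{c+1}p\Bigr).
\end{equation}

\begin{remark}\label{R:prim}
Take $f=x$ on the cubic $y^3=x^3+1$, so that $\Gamma=\Z/3$. The space $F_0$ is a sum of two eigenspaces of $\Gamma$, of dimensions $1$ and $2$. For $p\equiv2\bmod3$ the Cartier operator exchanges the two characters. Then $\Delta_0=0$, and $\NP_p(f)$ stays away from $\HP$.
\end{remark}

\section{Approximation of the Cartier matrix by periods}

Let $X$ and $f$ now be defined over $\C$, with $z_j$, $F_\lambda$ and $\omega_i$ as before. For $\gamma\in H_1(U,\C)$, and for $\beta\in\frac1{d_j}\Z$ with $0<\beta<1$, put
\[
I_\gamma(\omega)=\sum_{u\ge0}\frac{s^u}{u!}\int_\gamma f^u\omega,\qquad
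I_{j,\beta}(\omega)=\sum_{u\in\Z}\frac{\Gamma(\beta+1)}{\Gamma(\beta+u+1)}\,\omega[j,d_j(\beta+u)]\,s^u .
\]
The quotients of gamma values are rational numbers. For $\omega\in F_{<1}$ only the terms with $u\ge-1$ occur.

Call a subspace $Z\subset H_1(U,\C)$ \emph{admissible} if it has dimension $g+\ell-1$, it contains the loops around the poles, and its annihilator $Z^\perp\subset H^1(X,\C)$ is stable under the endomorphisms of the Jacobian of $X$. Let $r$ be prime to $D$. Let $\Theta_{\lambda,r,Z}\in\C((s))$ be the determinant on $F_\lambda$ of the linear forms
\[
I_\gamma\quad(\gamma\text{ in a basis of }Z),\qquad I_{j,\{-ra/d_j\}}\quad(1\le j\le\ell,\ 1\le a\le\lambda d_j),
\]
where braces denote the fractional part. It is defined up to a nonzero constant. If $g=0$ there is only one $Z$, spanned by the residues, and we write $\Theta_{\lambda,r}$.

For $\beta=1-a/d_j$, the coefficient of $s^{-1}$ in $I_{j,\beta}(\omega)$ is $\beta\,\omega[j,-a]$. Looking at leading terms we get
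\begin{equation}\label{E:r1}
\Theta_{\lambda,1,Z}\ne0\quad\text{whenever}\quad Z^\perp\cap H^0(X,\Omega)=0 .
\end{equation}

\begin{proposition}\label{P:lift}
\textup{(1)} Fix $g$, the $d_j$ and a slope $\lambda<1/2$. Suppose that $\Theta_{\lambda,r,Z}\neq0$ for all doubly transitive $f$ over $\C$ with these invariants, all $r$ and all admissible $Z$. Then there is a constant $c$ such that $v_\lambda\le c$ for all doubly transitive $f$ with these invariants in characteristic $p>c$.

\textup{(2)} Let $f\in\A(\overline\Q)$, and let $p\to\infty$ with $p\equiv r\bmod D$. Then $v_\lambda$ is bounded if $\Theta_{\lambda,r}\ne0$, and $v_\lambda\ge p/2-O(1)$ otherwise.
\end{proposition}

\begin{proof}
As in \cite{Z1,LZ}, we remove the dependence on $p$ from the factorials. In characteristic $p\equiv r\bmod D$, raise the coefficients of all $c_{ij}$ to the $p$-th power. The column belonging to the coordinate $\omega[j,-a]$ becomes
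\[
\omega\longmapsto\sum_{u=0}^{p-1}\omega[j,ud_j-ap]\,s^u/u! .
\]
Put $\beta=\{-ra/d_j\}$ and $u_0=\lceil ap/d_j\rceil=ap/d_j+\beta$. Then $u_0\equiv\beta\bmod p$ and $u_0\le(p+1)/2$. After division by $s^{u_0}/u_0!$, this column is therefore given by the formula for $I_{j,\beta}$ in all degrees below $(p-1)/2$. Each remaining column belongs to one of the first $g+\ell-1$ coordinates $\varphi$. It is given in degrees below $p$ by the formula for $I_\gamma$, with $\int_\gamma$ replaced by the linear form $\eta\mapsto\varphi(\cC\eta)^p$. If $\varphi$ is a residue, this form is the same residue. The determinant of the normalized columns has order $v_\lambda+O(1)$. Assertion (2) follows by reducing $\Theta_{\lambda,r}$ at the chosen place.

If (1) fails, there is a sequence of pairs $(X_i,f_i)$ with $p_i\to\infty$ and $v_\lambda\to\infty$. We may assume that all $p_i$ lie in one class $r$. A nonprincipal ultraproduct of the fields $\overline\F_{p_i}$ is isomorphic to $\C$. The pairs have bounded degree, so their ultraproduct is a pair $(X,f)$ over $\C$ with the same invariants. It is doubly transitive, since irreducibility of a curve of bounded degree is a first-order property.

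Rational differentials on $X$ are represented by sequences of differentials of bounded degree. The forms $\eta\mapsto\varphi(\cC\eta)^p$ thus define linear forms on $\Omega(U)$. They kill exact differentials, so they span a subspace $Z\subset H_1(U,\C)$ containing the residues. Comparing coefficients gives $\Theta_{\lambda,r,Z}=0$. It remains to show that $Z$ is admissible.

Fix $b\ge1$ with $bn>2g-2$. For $p>bn$, the map of sheaves $\cC\colon\Omega(S+bP)\to\Omega(S)$ is surjective, with kernel $d\cO_X(bP)$. The first cohomology of this kernel is a quotient of $H^1(\cO_X(bP))=0$. So $\cC$ maps $H^0(\Omega(S+bP))$ onto $F_0$, and $\dim Z=g+\ell-1$. Finally, $Z^\perp$ consists of the classes of differentials of the second kind which are exact on almost all $X_i$. A correspondence on $X$ comes from correspondences on almost all $X_i$, and these preserve exactness.
\end{proof}

\section{The differential Galois group of the periods}

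From now on we work over $\C$.

\subsection{The connection}\label{S:conn}
Let $\cM$ be the cokernel of $d+s\,df\colon\cO(U)[s^{\pm1}]\to\Omega(U)[s^{\pm1}]$, with the connection $\partial_s+f$. It has rank $d$. Its solutions are the periods $\omega\mapsto\int_\gamma e^{sf}\omega$ over cycles of rapid decay. We denote the space of solutions by $V^*$ and its dual by $V$. We recall three standard facts; see \cite{Ma} and \cite[\S2.10]{Ka}.

\emph{Decomposition.} The connection $\cM$ is the restriction to $s\neq0$ of the Fourier transform of $f_+\cO_U$. A decomposition of the permutation module thus gives $\cM=\bigoplus\cM_\rho$ and $V=\bigoplus V_\rho$, where $\rho$ runs over the constituents with multiplicity. Each $\cM_\rho$ is irreducible and determines $\rho$.

\emph{Duality.} By cup product and Fourier inversion, flat pairings $\rho_z\times\rho_{c-z}\to\C$ correspond to horizontal pairings of $\cM_\rho$ with itself into the rank one connection with solution $e^{cs}$. The cup product on $H^1$ reverses the symmetry. So $\rho$ is skew if and only if $\cM_\rho$ has a nonzero symmetric pairing of this kind.

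\emph{Monodromy.} There is an exact sequence
\[
0\to H_1(U,\C)\to V^*\to\C^n_0\to0,
\]
where $\C^n_0$ is the sum-zero part of the permutation module. The monodromy $T$ around $s=0$ is trivial on the left term and acts as $\sigma_\infty^{\pm1}$ on the right term. Write $T=T_{\rm ss}e^{2\pi iN}$ for its Jordan decomposition. Then $N^2=0$, and $N$ maps the $\sigma_\infty$-invariants of $\C^n_0$ isomorphically onto the span of the loops around the poles. In particular the rank of $N$ on $V_\rho$ is $\dim\rho^{\sigma_\infty}$. On $V$, the $T_{\rm ss}$-fixed part of $\ker N/\im N$ is $H^1(X,\C)$. By Hankel's formula the series $s^\beta I_{j,\beta}$ are periods over contours near $P_j$. They span the eigenspace $V^*[e^{2\pi i\beta}]$ of $T$.

Let $F_\lambda(s)\subset V$ be the image of $F_\lambda$ under the period map at $s$. It follows that $\Theta_{\lambda,r,Z}\ne0$ if and only if, for generic $s$, the space $F_\lambda(s)$ pairs perfectly with
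\begin{equation}\label{E:W}
W_{\lambda,r}=Z\oplus\bigoplus_{0<\alpha\le\lambda}V^*[e^{-2\pi ir\alpha}].
\end{equation}
Here $\alpha$ runs over the distinct slopes of $\HP$.

\subsection{Stokes matrices}
At $s=\infty$ the formal solutions have the shape $e^{sA}s^{-\nu}$, where $A$ and $\nu$ are commuting semisimple operators on $V$. A critical point with value $c$ and ramification index $e$ contributes the pairs of eigenvalues $(c,j/e)$ for $0<j<e$.

Let $H_\rho\subset\mathrm{GL}(V_\rho)$ be generated by the differential Galois group of $\cM_\rho$ and the scalars. It acts irreducibly, so it is reductive. Let $\fh_\rho$ be its Lie algebra and $\fg_\rho=[\fh_\rho,\fh_\rho]$. By Ramis's density theorem \cite[Chapter 8]{PS}, $H_\rho$ is generated as an algebraic group by the scalars, $\exp(\C A)$, the formal monodromy $t$ and the two Stokes multipliers $S_\pm$.

These were computed by Malgrange \cite{Ma}; see also \cite{DHMS}. Order the finite critical values by a generic real linear form. Let $\sigma_i$ be the corresponding local monodromies on $\rho$. Then $V_\rho=\bigoplus(1-\sigma_i)\rho$ is the decomposition into eigenspaces of $A$. Consider the block matrix whose $(i,j)$ entry is the restriction of $1-\sigma_i$ to $(1-\sigma_j)\rho$, and let $B_+$ and $B_-$ be its strictly upper and lower triangular parts. Then
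\begin{equation}\label{E:stokes}
t=\bigoplus\sigma_i,\qquad S_+=1+B_+,\qquad S_-=t-B_-,\qquad T=S_+^{-1}S_- .
\end{equation}
Other conventions dualize $\rho$ or invert $t$ and $T$, which affects nothing below. If $\rho$ is defined over $\Q$, then \eqref{E:stokes} shows that $H_\rho$ is defined over $\Q$, for the rational structure given by rational cycles.

The next lemma rests on the positivity of Stokes data coming from a unitary local system. This positivity was used for a related purpose by Hertling and Sabbah \cite{HS}.

\begin{lemma}\label{L:nu}
The group $H_\rho$ is connected, and $\nu\in\fh_\rho$.
\end{lemma}

\begin{proof}
We drop the index $\rho$. Replacing $\nu$ by $1-\nu$ if necessary, we have $t=e^{2\pi i\nu}$. Restrict an invariant Hermitian metric of $\rho$ to each $(1-\sigma_i)\rho$, and let $\langle\,,\rangle$ be the orthogonal sum. Then $B_\pm=(1-t)Q_\pm$ with $Q_-=Q_+^*$. Put $L(x,y)=\langle(1-t)^{-1}x,y\rangle$. We have
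\begin{equation}\label{E:L}
\operatorname{Re}L(x,x)=\tfrac12\langle x,x\rangle,\qquad\overline{L(y,x)}=L(-tx,y).
\end{equation}
The adjoint with respect to $L$ is $a^\dagger=(1-t)a^*(1-t)^{-1}$. One computes
\[
t^\dagger=t^{-1},\qquad S_+^\dagger=S_-t^{-1},\qquad a^{\dagger\dagger}=tat^{-1}.
\]
The Zariski closure of $\exp(\C A)$ is a torus defined by monomial relations, so it too is stable under $\dagger$. Hence $\theta(a)=(a^\dagger)^{-1}$ is an automorphism of finite order of the real Lie group $H$.

Choose a $\theta$-stable maximal compact subgroup $K$ of $H$, and a $K$-invariant Hermitian metric $(\,,)$. Write $L(x,y)=(Jx,y)$. Then $\theta(a)=J^{-1}aJ$ for $a\in K$, so $J$ normalizes $K$ and its Zariski closure $H$. Since $K$ acts irreducibly, we may rescale the metric to make $J$ unitary. By \eqref{E:L}, $J^{-2}=-t$ and the eigenvalues of $J$ have positive real part. Thus $J=e^{\pi i(1/2-\nu)}$. The eigenvalues of $\operatorname{ad}\nu$ lie in $(-1,1)$, so $\operatorname{ad}\nu$ is a polynomial in $\operatorname{Ad}J$. Therefore $\nu$ normalizes $\fh$.

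The component group of $H$ is generated by $t$. So the connected algebraic group $H^0\exp(\C\nu)$ contains $H$, and acts irreducibly. It is therefore the product of the scalars and its derived group, and both lie in $H^0$.
\end{proof}

\begin{lemma}\label{L:eig}
In an irreducible projective representation of $H_\rho$ of dimension at least $2$, the operators $A$ and $T$ have no common eigenvector.
\end{lemma}

\begin{proof}
If $v$ is one, then $S_+v$ and $S_-v$ are proportional. The differences $S_+v-v$ and $S_-v-tv$ lie in sums of eigenspaces of $A$ on opposite sides of the eigenspace containing $v$. So both vanish, and the line $\C v$ is stable under all the generators of $H_\rho$.
\end{proof}

\subsection{The filtration by pole order}
Put $H=\prod H_\rho\subset\mathrm{GL}(V)$. For a semisimple $\mu\in\operatorname{Lie}H$ with real eigenvalues, the \emph{filtration of $\mu$} has as its $\lambda$-th step the sum of the eigenspaces with eigenvalue at most $\lambda$. The filtrations of the conjugates of $\mu$ form a projective variety. Let $R=\Omega(U)/\cO(U)df$, a space of dimension $d$. A nonzero element of $\cO(U)df$ has a pole of order greater than $d_j$ at some $P_j$, so $F_{<1}$ injects into $R$.

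Choose an $\fsl_2$-triple $(N,h,N^-)$ in $\operatorname{Lie}H$ commuting with $T_{\rm ss}$; it is zero if $N=0$. Let $V=V_{-1}\oplus V_0\oplus V_1$ be the eigenspaces of $h$. Thus $V_1=\im N$ and $V_0\cong\ker N/\im N$.

\begin{proposition}\label{P:mu}
There is a semisimple $\mu\in\operatorname{Lie}H$ with eigenvalues $\alpha_1,\dots,\alpha_d$ and the following properties.
\begin{itemize}
\item[(i)] For each $s\ne0$, the spaces $F_\lambda(s)$ form the filtration of a conjugate of $\mu$.
\item[(ii)] So do the spaces $F_\lambda\subset R$, under an isomorphism $R\cong V$ which takes multiplication by $f$ to $A$.
\item[(iii)] We have $e^{-2\pi i\mu}=T_{\rm ss}$ and $[\mu,h]=0$. Moreover $\mu=0$ on $V_{-1}$ and $\mu=1$ on $V_1$, and the kernel of $\mu$ on $V_0$ is $H^0(X,\Omega)$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\xi_i=\omega_i$ for $i\le m$. Complete these to a basis of $R$ by forms $\omega_i\in\Omega(U)$ for $m<i\le d$. For each such $i$, choose polar parts $\phi_j$ such that $\omega_i-\phi_jdf$ has a pole of order at most $d_j+1$ at $P_j$. Choose $\omega_i'\in\Omega(U)$ such that $\omega_i'-d\phi_j$ is regular at $P_j$ for every $j$. Put $\xi_i=\omega_i+\omega_i'/s$. Near $P_j$,
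\[
e^{sf}\xi_i=s^{-1}d(e^{sf}\phi_j)+e^{sf}\bigl((\omega_i-\phi_jdf)+s^{-1}(\omega_i'-d\phi_j)\bigr).
\]
Taking $f$ as the variable of integration near the poles, we see for every $i\le d$ that the periods of $\xi_i$ are $O(|s|^{-\alpha_i}|\log s|)$ as $s\to0$ in a sector.

Let $\Phi(s)\colon\C^d\to V$ be the period matrix of the $\xi_i$. By stationary phase, $s^\nu e^{-sA}\Phi(s)$ tends, as $s\to\infty$ in a sector, to an isomorphism $\C^d=R\to V$ taking $f$ to $A$. The same holds in the other sectors after multiplying $\Phi$ on the left by elements of $H$. Put $s=u^D$ and
\[
\Psi(u)=s^{-N}\Phi(s)\operatorname{diag}(s^{\alpha_i}).
\]
This is single-valued and has at most logarithmic growth at $0$, so it is entire. Since $\Tr\nu=d/2=\sum\alpha_i$, the entire function $e^{-s\Tr A}\det\Psi(u)$ is bounded and not identically zero. It is thus a nonzero constant, and $\Psi$ is invertible everywhere.

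Consider the bundle $\bigoplus\cO(-D\alpha_i)$ on the projective $u$-line, with frame $(\xi_i)$ away from $0$ and $(s^{\alpha_i}\xi_i)$ near $0$. The cosets $H\Phi(s)$ reduce its structure group to $H$ over $\C^\times$. As $N$, $A$ and $\nu$ lie in $\operatorname{Lie}H$, the previous paragraph shows that this reduction extends over $0$ and $\infty$. By Grothendieck's theorem \cite{Gr}, a holomorphic principal bundle on $\PP^1$ with connected reductive group is induced by a cocharacter. So in every fibre the filtration by degrees of line bundles is the filtration of a conjugate of one element $\mu$. This proves (i) and (ii).

Let $F^0_\lambda\subset V$ be the filtration given by $\Psi(0)$. Then $T_{\rm ss}$ preserves it and acts on the $\alpha$-th graded piece by $e^{-2\pi i\alpha}$. The leading terms of the $I_\gamma$ and $I_{j,\beta}$ show that $F^0_\lambda\cap\im N=0$ for $\lambda<1$. They also show that $F_0^0\to V/\ker N$ is the residue map. It is surjective, with kernel $H^0(X,\Omega)$.

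Now pass to the associated graded of $F^0$ for $\im N\subset\ker N\subset V$. This is a limit of conjugates of $F^0$ under $\exp(\C h)$, so it is again the filtration of a conjugate of $\mu$. Its stabilizer contains $T_{\rm ss}$ and $\exp(\C h)$. Choose a Levi subgroup of the stabilizer containing both, and take for $\mu$ the conjugate which is central in it. This gives (iii).
\end{proof}

In particular $F_\lambda(s)$ is the sum of its components $F_{\lambda,\rho}(s)\subset V_\rho$. For fixed $\lambda$, call a subspace $W\subset V_\rho^*$ \emph{transverse} if it pairs perfectly with $F_{\lambda,\rho}(s)$ for generic $s$.

\begin{lemma}\label{L:trans}
Transversality depends only on the $H_\rho$-orbit of $W$. If $\fg_\rho$ contains a nilpotent element with a single Jordan block, then every $W$ of the right dimension is transverse.
\end{lemma}

\begin{proof}
The determinant of the pairing is an element of the Picard--Vessiot field. The Galois group carries it to the determinants for the translates of $W$. This proves the first assertion. Under the hypothesis of the second, a Borel subgroup fixes only one subspace of each dimension, and opposite Borel subgroups fix opposite flags. By the Borel fixed point theorem, the orbit closures of $W$ and of $F_{\lambda,\rho}(s)^\perp$ contain complementary subspaces. So do the orbits themselves.
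\end{proof}

\section{Non-vanishing of the period determinants}

\subsection{The possible groups}
In the manner of Katz \cite{Ka}, we restrict the Galois group by means of local monodromy. We fix a constituent $\rho$ and drop it from the notation for $V$, $H$, $\fh$ and $\fg$. Let $\fk$ be the algebra of elements of $\fh$ which commute with $h$ and vanish on $V_{\pm1}$. By Proposition \ref{P:mu}(iii),
\begin{equation}\label{E:k}
\mu-(h+1)/2\in\fk .
\end{equation}

\begin{lemma}\label{L:list}
Suppose $N\neq0$ on $V$. Then $\fg$ is simple, and one of the following holds.
\begin{itemize}
\item[(S)] $\fg$ contains a nilpotent element with a single Jordan block.
\item[(O)] $\fg=\fso(V)$, and $\dim V$ is even.
\item[(E0)] $\mu=1/2$ on $V_0$.
\item[(E1)] $V_0=\C^2\otimes\Sigma$ for some space $\Sigma$, and $\fk=\fsl_2$ acts on the first factor.
\item[(E2)] $V=\bigwedge^kE$ and $\fg=\fsl(E)$, with $e=\dim E\ge5$ and $2\le k\le e-2$. Up to a scalar, $\mu$ is induced by $\operatorname{diag}(0,b,\dots,b,1)$. Its eigenvalues on $V_0$ are $b$ and $1-b$, with multiplicities $\binom{e-2}k$ and $\binom{e-2}{k-2}$. On $E$, the operator $T$ has an eigenspace of dimension at least $e-2$.
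\end{itemize}
\end{lemma}

\begin{proof}
Since $N^2=0$, the element $N$ lies in one simple factor of $\fg$. Write $V=V'\otimes V''$, with that factor acting on $V'$. As $T_{\rm ss}$ is trivial on $\im N$, the operator $T$ acts on $V''$ as a scalar. Lemma \ref{L:eig} gives $\dim V''=1$.

The orbit closure of $N$ contains a long root vector, which therefore has square zero. So the highest weight $\varpi$ of $V$ takes the value $1$ on the coroot of the highest root. Among the representations with this property, the standard ones of $\fsl$, $\fsp$, $\fso$ and $G_2$ give (S) or (O). The others are listed below, up to automorphisms. The last two columns give, for a long root vector, the centralizer of its $\fsl_2$-triple in $\fg$ and the action of this centralizer on its image.
\[
\begin{array}{llll}
\fg&V&\text{centralizer}&\text{image}\\\hline
\fsl_e\ (e\ge5)&\bigwedge^k\ (2\le k\le e/2)&\mathfrak{gl}_{e-2}&\bigwedge^{k-1}\\
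\fsp_{2l}\ (l\ge3)&\bigwedge^k_{\rm prim}\ (2\le k\le l)&\fsp_{2l-2}&\bigwedge^{k-1}_{\rm prim}\\
\fso_e\ (e=7,\ e\ge9)&\text{(half-)spin}&\fsl_2\oplus\fso_{e-4}&\text{(half-)spin of }\fso_{e-4}\\
F_4,\ E_6,\ E_7&26,\ 27,\ 56&\fsp_6,\ \fsl_6,\ \fso_{12}&6,\ 6,\ 12
\end{array}
\]

Take $h$ dominant, so that $\varpi(h)=1$. In the first two rows the $k$ largest eigenvalues of $h$ on the natural module are nonnegative integers with sum $1$. In the third row $h$ is $(1,1,0,\dots,0)$ or $(2,0,\dots,0)$, and the second choice gives $V_0=0$, which falls under (E0). In the last row the coefficients of $\varpi$ on the simple roots are
\[
(1,2,3,2),\qquad\tfrac13(4,3,5,6,4,2),\qquad\tfrac12(2,3,4,6,5,4,3),
\]
which leaves one choice for $h$. So if $V_0\ne0$, then $h$ is the coroot of the highest root and $N$ is a long root vector.

Now $\fk$ is the kernel of the action on $V_1$ of the centralizer of the triple in $\fh$. By the table it is zero in the second and fourth rows and $\fsl_2$ in the third. In the first row it is central in the centralizer. With \eqref{E:k} and $T=e^{-2\pi i\mu}e^{2\pi iN}$, this gives (E0), (E1) and (E2) respectively.
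\end{proof}

\begin{lemma}\label{L:skew}
\textup{(1)} Suppose $\fg$ preserves a nondegenerate symmetric form on $V$. If $N\ne0$, or if $f$ is doubly transitive with $\ell=1$ and $g\ge1$, then $\rho$ is skew.

\textup{(2)} If $f$ is doubly transitive and $n\ge3$, then its unique constituent is not skew.
\end{lemma}

\begin{proof}
(1) The group $H$ acts by similitudes. If $\kappa$ is the multiplier of $T$, then $T$ is conjugate to $\kappa T^{-1}$. Under the first hypothesis $1$ is the only eigenvalue of $T$ with a nontrivial Jordan block. Under the second it is the only repeated eigenvalue. So $\kappa=1$. The rank one connection attached to the multiplier is then regular at $0$, has trivial monodromy, and has slope at most $1$ at $\infty$. Its solution is some $e^{cs}$, and \S\ref{S:conn} shows that $\rho$ is skew.

(2) Suppose that $\rho$ is skew. Flat pairings between the permutation local systems at $z$ and $c-z$ are locally constant functions on a dense open part of the curve $f(x)+f(y)=c$. By Schur's lemma they form a space of dimension $2$, so this curve has two components. The skew pairing is a function which is odd under $(x,y)\mapsto(y,x)$. After scaling, it is given on fibres by an $n\times n$ matrix $B$ with entries $\pm1$ and row sums zero. By double transitivity the off-diagonal entries of $B^{\mathsf T}B$ are all equal. They must then equal $-n/(n-1)$, which is not an integer.
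\end{proof}

\subsection{The projective line}

\begin{proposition}\label{P:zero}
Let $g=0$. If $\Theta_{\lambda,r}\ne0$ for all slopes $\lambda<1/2$ and all $r$, then every constituent satisfies \textup{(a)} and \textup{(b)}. The converse holds if $\sigma_\infty$ fixes a nonzero vector in every constituent.
\end{proposition}

\begin{proof}
Here $Z$ is the image of $N$ on the solutions. So the space \eqref{E:W} is the sum of its components, and $\Theta_{\lambda,r}\neq0$ if and only if every component is transverse. Fix $\rho$, and write $W_r$ for its component. By \eqref{E:r1}, $W_1$ is transverse. The equalities $\dim W_r=\dim W_1$, for all $\lambda$ and $r$, say that Galois conjugate eigenvalues of $T$ have equal multiplicities. This is (a), which we assume from now on.

Suppose $\rho$ is skew. Then $H$ consists of orthogonal similitudes and $T$ is an isometry. The spaces $W_r$ are isotropic. They have half the dimension of $V$ exactly when $-1$ is not an eigenvalue of $T$ and $\mu$ has no eigenvalue in $(\lambda,1/2)$. In that case the automorphism $\zeta\mapsto\zeta^r$ multiplies $\delta_\rho\ne0$ by $(-1)^{\dim W_1/(W_1\cap W_r)}$. So (b) says that the spaces $W_r$, when they are Lagrangian, lie in the same family. In the Lagrangian case $F_{\lambda,\rho}(s)^\perp$ is Lagrangian too, by Proposition \ref{P:mu}(i). Two Lagrangians complementary to a third lie in the same family. Hence (b) is necessary.

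For the converse we go through Lemma \ref{L:list}, using Lemma \ref{L:trans}. Case (S) is immediate. In case (O), $\rho$ is skew by Lemma \ref{L:skew}, and by (b) the spaces $W_r$ and $W_1$ are conjugate under $\mathrm{SO}(V)$. If $\mu=1/2$ on $V_0$, then $W_r=W_1$. Otherwise $\mu$ has two eigenvalues $b\ne1-b$ on $V_0$. They are not integers, because $H^1(X)=0$. In case (E1) an element of $\exp\fk$ exchanges the two eigenspaces and fixes $V_{\pm1}$. So $W_r$ is again conjugate to $W_1$.

It remains to exclude (E2) with $b\ne1/2$. By (a) the two multiplicities agree, so $e=2k$ and $k\ge3$. Replacing $E$ by its dual, we may assume $b>1/2$. By Proposition \ref{P:mu}(ii), the $\rho$-component of $F_{1-b}\subset R$ is
\[
F=v\wedge\textstyle\bigwedge^{k-1}E
\]
for some $v\in E$. It has half the dimension of $V$.

Now $F_{1-b}$ is the space of sections of a line bundle on $\PP^1$. Its restriction map to any finite subscheme is injective or surjective. The projection of $R$ onto a sum of eigenspaces of $f$ induces such a map, and its $\rho$-component inherits the property. Hence $F$ meets trivially every sum of eigenspaces of $A$ in $V$ of dimension at most $\frac12\dim V$.

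Normalize $A$ to have trace zero on $E$. Apply to its eigenvalues a real linear form which separates the distinct ones. Call the results $x_1\ge\dots\ge x_{2k}$, with eigenvectors $v_1,\dots,v_{2k}$. The wedges $v_I$ with $\sum_{i\in I}x_i>0$ span at most half of $V$, as we see by taking complements of the sets $I$. But $F$ contains a nonzero vector $v'\wedge v_1\wedge\dots\wedge v_{k-1}$. This forces the first of the following inequalities, and the second is obtained by reversing signs:
\[
x_1+\dots+x_{k-1}+x_{2k}\le0\le x_1+x_{k+2}+\dots+x_{2k}.
\]
Since $k\ge3$, we get $x_2=\dots=x_{2k-1}$. So both $A$ and $T$ have eigenspaces of dimension at least $2k-2$ in $E$. These intersect, contradicting Lemma \ref{L:eig}.
\end{proof}

\subsection{Curves of positive genus}

\begin{proposition}\label{P:pos}
If $g\ge1$ and $f$ is doubly transitive, then $\Theta_{\lambda,r,Z}\ne0$ for all slopes $\lambda<1/2$, all $r$ and all admissible $Z$.
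\end{proposition}

\begin{proof}
There is one constituent, and it is defined over $\Q$. If $d$ is even, then $\fg$ preserves no nondegenerate symmetric form. For $n\ge3$ this is Lemma \ref{L:skew}. For $n=2$ and $d$ even we have $\ell=2$, so $N$ has rank one, which is impossible in an orthogonal Lie algebra. In case (S) we are done by Lemma \ref{L:trans}.

\emph{Suppose $\ell\ge2$.} Then Lemma \ref{L:list} applies. On $V_0$ the eigenvalues $0$ and $1$ of $\mu$ both have multiplicity $g$. So only (E1) and (E2) remain, and in both cases $\mu$ has no other eigenvalue. Thus all poles are simple, $\lambda=0$, and $r$ plays no role.

In case (E1), the image of $\fk$ in $\operatorname{End}H^1(X,\C)$ equals that of $\{a\in\fh:aN=Na=0\}$. So it is defined over $\Q$, and so is its commutant $\operatorname{End}\Sigma$. By \eqref{E:k} and Proposition \ref{P:mu}(iii), this commutant preserves $H^0(X,\Omega)$. It is therefore spanned by endomorphisms of the Jacobian. Since $Z$ is admissible, $Z^\perp$ is the tensor product of $\Sigma$ with a line in $\C^2$, as is $H^0(X,\Omega)$. After moving $Z$ by an element of $\exp\fk$, the two lines are distinct. We conclude by \eqref{E:r1} and Lemma \ref{L:trans}.

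In case (E2) we have $e=2k$ with $k\ge3$, and
\[
g=\binom{2k-2}{k},\qquad n-1=\dim V_1=\binom{2k-2}{k-1}.
\]
As before we may assume that $F_0=v\wedge\bigwedge^{k-1}E$ inside $R$. Let $\omega$ span the top exterior power of a $k$-dimensional subspace of $E$ containing $v,Av,\dots,A^{k-1}v$. Then $v\wedge A^i\omega=0$ for $i<k$, by the Leibniz rule. That is, $\omega,f\omega,\dots,f^{k-1}\omega$ lie in $F_0$ modulo $\cO(U)df$.

Suppose $\eta,\eta'\in F_0$ and $f\eta-\eta'=\phi\,df$ with $\phi\in\cO(U)$. Comparing pole orders, $\phi$ is constant, and $\eta$ has residue $-\phi$ at every $P_j$. The residue theorem gives $\phi=0$. By induction $f^{k-1}\omega$ itself lies in $F_0$, so $2g-2\ge(k-2)n$. For $k=3$ this reads $6\ge7$. For $k\ge4$ it contradicts $g<n$. So (E2) does not occur.

\emph{Suppose $\ell=1$.} We show that (S) holds. The eigenvalues $1/n,\dots,1-1/n$ of $\mu$ are simple. Some holomorphic differential does not vanish at $P_1$. So multiplication by $f$ maps $F_0$ into $F_{1-1/n}$, but not into $F_{1-2/n}$. Take the conjugate of $\mu$ given by Proposition \ref{P:mu}(ii), and let $A'$ be the component of $A$ of degree $1-1/n$ under $\operatorname{ad}\mu$. Then $A'$ is a nonzero nilpotent element of $\fg$ of rank at most $2$. Hence each simple factor in which $A'$ has a nonzero component has a long root vector of rank at most $2$ on $V$.

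Assume first that $\fg$ is simple. If the square of this root vector is nonzero, its Jordan type is $(3,1,\dots,1)$. Its coroot then has only even eigenvalues on $\fg$, so $\fg=\fsl_2$ and (S) holds. If the square is zero, the list in the proof of Lemma \ref{L:list} leaves (S), (O) and the spin representation of $\fso_7$. The last two are orthogonal of even dimension, so they are excluded.

If $\fg$ is not simple, then $V=V'\otimes\C^2$ and $\fg=\fg'\oplus\fsl_2$, with $\fg'$ simple. We have $\dim V'>2$, since otherwise $\fg=\fso_4$. So $A'\in\fg'$, and the extreme eigenvalues of $\mu$ on $V'$ differ by at least $1-1/n$. The two eigenvalues on $\C^2$ are distinct, because $\mu$ has a simple eigenvalue. They therefore differ by exactly $1/n$. The multiplicity of $1/n$ is then at least that of $0$, so $g=1$. The ideal $\fsl_2$ is defined over $\Q$, and $T$ acts on it with eigenvalues $1$ and $e^{\pm2\pi i/n}$. So $n\in\{2,3,4,6\}$. But $d=n+1$ is even and greater than $4$, a contradiction.
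\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
Given $d$, there are finitely many choices for $g$ and the $d_j$. Small primes can be absorbed in $C(d)$. By \eqref{E:suff} and Proposition \ref{P:lift}(1), it suffices to show that no $\Theta_{\lambda,r,Z}$ vanishes for a doubly transitive function over $\C$ which is not a polynomial. For $g\ge1$ this is Proposition \ref{P:pos}.

For $g=0$ we apply Proposition \ref{P:zero}. The unique constituent is rational, so (a) holds. It has a nonzero $\sigma_\infty$-fixed vector because $\ell\ge2$. Condition (b) follows from Lemma \ref{L:skew}(2) if $n\ge3$, and from $\delta_\rho=1$ if $n=2$.

Finally, a doubly transitive function over $\overline\Q$ has doubly transitive reduction at all large primes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
Let $\cU_{\max}$ be the set of $f$ for which none of the finitely many series $\Theta_{\lambda,r}$ with $\lambda<1/2$ vanishes. Their coefficients are regular functions on the finite \'etale cover of $\A$ on which the $z_j$ are defined. Changing the $z_j$ multiplies each series by a root of unity. So $\cU_{\max}$ is open and is defined over the field generated by the poles.

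If $f\in\cU_{\max}$, then Proposition \ref{P:lift}(2) and \eqref{E:suff} give $\NP_p(f)=\HP+O_f(1/p)$. By \eqref{E:r1}, the same estimate holds for every $f$ along the primes $p\equiv1\bmod D$. If $\Theta_{\lambda,r}=0$, then Propositions \ref{P:lift}(2) and \ref{P:NP}(ii) keep $\NP_p(f)$ at distance at least $1/(4D)$ from $\HP$ for large $p\equiv r\bmod D$. This proves (1).

Assertions (2) and (3) are Proposition \ref{P:zero}. If some $d_j=1$, then $\sigma_\infty$ fixes a basis vector of $\C^n$. This vector generates the permutation module, so its image in every constituent is nonzero.
\end{proof}

\begin{remark}
(1) Theorem \ref{T:1} says nothing about polynomials, and its proof gives no numerical value for $C(d)$.

(2) Without a fixed vector in every constituent, the exact description of $\cU_{\max}$ obtained here is the one by the series $\Theta_{\lambda,r}$. We do not know whether (a) and (b) characterize $\cU_{\max}$ for all pole orders.
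\end{remark}

\end{document}
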